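\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textit{Proof.~}}{\hfill$\Box$\vspace{2mm}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DT}{\mathrm{DT}}

\title{On the Approximation Ratio of Optimum Double-Tree Shortcutting for Euclidean TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubling a minimum spanning tree and shortcutting an Euler tour gives a 2-approximation for metric TSP.
In the plane, the shortest of all tours that arise in this way can be found in polynomial time.
Deineko and Tiskin showed that this tour can be 1.622 times as long as an optimum tour, and they
conjectured that this is the worst case. We disprove their conjecture with a family of instances for
which the ratio tends to~2. We also prove a matching upper bound: for $n$ points the approximation ratio is
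$2-\Theta(1/\log n)$, in the Euclidean plane and in every other normed space of finite dimension at least two.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; double-tree algorithm; shortcutting;
approximation ratio; Euclidean TSP}

\section{Introduction}

An instance of the \emph{metric traveling salesman problem} (TSP) consists of $n\ge 3$ cities with distances
that obey the triangle inequality. The task is to find a tour through all cities of minimum length.
We write $\OPT$ for this length. The \emph{double-tree algorithm} has approximation ratio~2, see for
example~\cite{RSL}. The algorithm of Christofides~\cite{Chr} has ratio $3/2$, which was slightly improved by
Karlin, Klein, and Oveis Gharan~\cite{KKO}. The double-tree algorithm works as follows:

\medskip
\noindent\framebox{\parbox{0.96\linewidth}{
\begin{enumerate}
\item Compute a minimum spanning tree $T$.
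\item Choose an Euler tour of the multigraph that has two copies of each edge of $T$.
\item Keep one occurrence of each city in the Euler tour and delete all other occurrences.
\end{enumerate}}}
\medskip

We call every possible outcome of steps 2 and 3 a \emph{double-tree tour} of $T$. There are usually
exponentially many of them. \emph{Optimum double-tree shortcutting}, also known as minimum-weight double-tree
shortcutting, returns a shortest one. We denote its length by $\DT(T)$.
Burkard, Deineko, and Woeginger~\cite{BDW} showed that it can be computed in polynomial time if $T$ has
bounded degree, which is always the case in the Euclidean plane. Deineko and Tiskin~\cite{DTfast} reduced the
running time to $O(n^2)$. In their experiments the method was among the best known tour construction heuristics.
The analogous shortcutting problem for the algorithm of Christofides is NP-hard even in the plane~\cite{PV}.

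It is natural to ask whether the best choice in steps 2 and 3 also improves the worst case.
Deineko and Tiskin~\cite{DT} studied this question for three classes of instances.
For shortest path metrics of graphs they proved that the approximation ratio is still~2.

In the \emph{Euclidean TSP} the cities lie in the plane and distances are measured in the Euclidean norm.
For this case they proved a lower bound of $1.622$. For the plane with a \emph{Minkowski metric}, that is, with
another norm, they proved a lower bound of $5/3$. They conjectured that both bounds are tight, and in particular
that optimum double-tree shortcutting is a $1.622$-approximation algorithm for Euclidean TSP.
We know of no later improvement of these lower bounds or of the upper bound~2.

A similar gap between metric and Euclidean lower bounds once existed for the integrality ratio of the subtour LP.
Hougardy~\cite{Hou} closed it by placing equidistant points on parallel lines. A tour of such an instance must
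either change between the lines often or run along some of them twice. Our construction rests on this idea.
In~\cite{Hou} changing lines is expensive for every tour. We make it cheap, but arrange the lines so that a
double-tree tour can do it only rarely. For this we use a comb with teeth on many scales. Such combs were used by
Fekete et al.~\cite{FKKRY} to show that a shortest Hamiltonian path in the plane can be almost twice as long as a
minimum spanning tree. Their instances have no short tour at all, whereas in ours an optimum tour is hardly longer than the tree.

In this paper we show that both conjectures of Deineko and Tiskin are false: the approximation ratio is~2 for
every norm on the plane. This is proved in Section~\ref{sec:lower}. In Section~\ref{sec:upper} we show that our
instances approach the value~2 as fast as possible, up to a constant factor. Throughout, $\rho_X(n)$ denotes the supremum of
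$\DT(T)/\OPT$ over all instances with at most $n$ cities in the normed space $X$ and all their minimum spanning
trees $T$. Logarithms written $\log$ have base~2.

\section{Euclidean instances with approximation ratio 2}\label{sec:lower}

Our instances depend on an integer $k\ge 1$. Set
$$W:=2^{k+2}\qquad\text{and}\qquad A:=2k+4 .$$
For $x\in\{0,1,\ldots,W\}$ define
$$h(x):=\begin{cases} A\cdot 2^j&\text{if $x$ is an odd multiple of $2^j$ with $1\le j\le k$,}\\
0&\text{otherwise.}\end{cases}$$
The instance $C(k)$ consists of all integer points $(x,y)$ with $0\le x\le W$ and $0\le y\le h(x)$.
The cities with first coordinate $x$ form \emph{column} $x$, and the cities with $y=0$ form the \emph{spine}.
A column with $h(x)=A\cdot 2^j$ is a \emph{tooth of level $j$}. Columns with odd $x$ contain a single city.
Figure~\ref{fig:comb} shows the shape of $C(3)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.38]
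\draw[blue] (0,0)--(32,0);
\foreach \x in {2,6,10,14,18,22,26,30} \draw[blue] (\x,0)--(\x,2);
\foreach \x in {4,12,20,28} \draw[blue] (\x,0)--(\x,4);
\foreach \x in {8,24} \draw[blue] (\x,0)--(\x,8);
\draw[dashed] (4,4)--(12,4);
\draw[dashed] (20,4)--(28,4);
\foreach \x in {0,...,32} \fill (\x,0) circle(1.3mm);
\foreach \x in {2,6,10,14,18,22,26,30} \foreach \y in {1,2} \fill (\x,\y) circle(1.3mm);
\foreach \x in {4,12,20,28} \foreach \y in {1,...,4} \fill (\x,\y) circle(1.3mm);
\foreach \x in {8,24} \foreach \y in {1,...,8} \fill (\x,\y) circle(1.3mm);
\end{tikzpicture}
\caption{The instance $C(3)$ and its minimum spanning tree, drawn with $A=1$ instead of $A=10$.
The dashed lines are used in the second sweep in Lemma~\ref{lem:opt}.}
\label{fig:comb}
\end{figure}

There are $W/2^{j+1}$ teeth of level $j$. This number is even, and the heights of these teeth add up to $AW/2$.
Hence the total height of all teeth is
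$$H:=\sum_{x=0}^W h(x)=kAW/2=k(k+2)W,$$
and the number of cities is
\begin{equation}\label{eq:n}
W+1+H=(k+1)^2\,2^{k+2}+1 .
\end{equation}
Tall teeth are far apart. If two different teeth $x$ and $x'$ have levels $j\le j'$, then $2^j$ divides $x-x'$, and so
\begin{equation}\label{eq:apart}
\min\{h(x),h(x')\}\le A\,|x-x'| .
\end{equation}

The $W$ \emph{vertical cuts} of $C(k)$ are the partitions of the cities into the columns $0,\ldots,x$ and the columns
$x+1,\ldots,W$, for $0\le x<W$.

\begin{lemma}\label{lem:mst}
The instance $C(k)$ has a unique minimum spanning tree $T$. Every double-tree tour of $T$ crosses each vertical
cut exactly twice.
\end{lemma}

\begin{proof}
Any two cities have distance at least~1. Since no two teeth are adjacent columns, the distance is exactly~1 only for
consecutive cities of the spine and for consecutive cities of a tooth. These pairs form a spanning tree $T$.
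Every other spanning tree contains a longer edge, so $T$ is the unique minimum spanning tree.

Each vertical cut contains exactly one edge of $T$. An Euler tour of the doubled tree therefore crosses it twice.
This means that, in the cyclic sequence of the Euler tour, the occurrences of the cities on either side of the cut are
consecutive. Deleting occurrences preserves this property.
\end{proof}

An arbitrary tour may cross the vertical cuts as often as it likes. It can thus deal with the levels one after the other.

\begin{lemma}\label{lem:opt}
An optimum tour for $C(k)$ has length at most $(k+1)AW/2$.
\end{lemma}

\begin{proof}
We describe a closed curve through all cities. It starts at $(0,0)$ and makes $k$ sweeps, each from one end of
the spine to the other. Sweep $j$ follows the spine to the first tooth of level $j$ and climbs this tooth. It then
moves horizontally to the tip of the next tooth of level $j$, descends that tooth, and continues along the spine.
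As the number of teeth of level $j$ is even, it covers all of them in such pairs. Its length is $W+AW/2$.

After the last sweep, one or two runs along the whole spine visit the remaining cities and return to $(0,0)$.
The curve has length at most $kAW/2+(k+2)W=(k+1)AW/2$. By the triangle inequality there is a tour that is no longer.
\end{proof}

The next lemma shows that a tour with few crossings must run along most of the teeth twice.
For an edge $e$ with ends $(x,y)$ and $(x',y')$ we write $\Delta_x(e):=|x-x'|$ and $\Delta_y(e):=|y-y'|$.

\begin{lemma}\label{lem:vertical}
Let $E$ be the edge set of a tour for $C(k)$ that crosses each vertical cut at most $q$ times. Then
$$\sum_{e\in E}\Delta_y(e)\ \ge\ (k-2q+2)\,AW .$$
\end{lemma}

\begin{proof}
For each tooth $x$ and each integer $t$ with $1\le t\le h(x)$, let $U(x,t)$ be the set of cities $(x,y)$ with $y\ge t$.
There are $H$ such sets. For each of them, at least two edges of $E$ have exactly one end in the set.
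We say that these edges \emph{leave} the set.

Consider an edge $e$ with ends $(x,y)$ and $(x',y')$. If $x=x'$, then $e$ leaves exactly $\Delta_y(e)$ of the sets.
If $x\ne x'$, then it leaves exactly
$$y+y'=\Delta_y(e)+2\min\{y,y'\}$$
of them. The minimum is zero unless both columns are teeth, and in that case it is at most $A\,\Delta_x(e)$
by~(\ref{eq:apart}). Let $F\subseteq E$ be the set of edges that join two different teeth. Summing over all edges gives
\begin{equation}\label{eq:count}
2H\ \le\ \sum_{e\in E}\Delta_y(e)+2A\sum_{e\in F}\Delta_x(e).
\end{equation}

Teeth are even columns, so an edge $e\in F$ passes over exactly $\Delta_x(e)/2$ odd columns.
Fix an odd column, and take a tour edge at its only city. This edge crosses one of the two vertical cuts next to the column.
Every edge that passes over the column crosses the same cut, so there are at most $q-1$ such edges.
There are $W/2$ odd columns, and hence
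$$\sum_{e\in F}\Delta_x(e)\ \le\ (q-1)W .$$
The claim follows by inserting this bound and $2H=kAW$ into~(\ref{eq:count}).
\end{proof}

These lemmas yield our main result.

\begin{theorem}\label{thm:lower}
Every double-tree tour of the minimum spanning tree of $C(k)$ has length at least
$$\Bigl(2-\frac{6}{k+1}\Bigr)\cdot\OPT .$$
In particular, the approximation ratio of optimum double-tree shortcutting for Euclidean TSP is~2.
\end{theorem}

\begin{proof}
The bound is trivial for $k\le 2$, so let $k\ge3$. By Lemma~\ref{lem:mst} we may apply Lemma~\ref{lem:vertical} with $q=2$.
An edge $e$ has length at least $\Delta_y(e)$, so the tour has length at least $(k-2)AW$.
By Lemma~\ref{lem:opt} its ratio to $\OPT$ is at least $2(k-2)/(k+1)=2-6/(k+1)$. This tends to~2 as $k\to\infty$,
and 2 is an upper bound for every double-tree tour.
\end{proof}

For $k=15$ the bound is $1.625$, which already exceeds the conjectured value.
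The same proof applies to much larger families of tours. Call a tour \emph{$q$-conforming} if, for every edge $f$
of the minimum spanning tree $T$, at most $q$ tour edges join the two components of $T-f$.
By Lemmas~\ref{lem:opt} and~\ref{lem:vertical}, every $q$-conforming tour for $C(k)$ has length at least
$$\Bigl(2-\frac{4q-2}{k+1}\Bigr)\cdot\OPT .$$
By~(\ref{eq:n}), $k=(1-o(1))\log n$. So even the best $q$-conforming tour has approximation ratio at least~2
in the plane, as long as $q=o(\log n)$.

The construction also works for other norms.

\begin{theorem}\label{thm:norms}
For every norm on the plane, $C(k)$ has a linear image with a unique minimum spanning tree $T$ and
$$\DT(T)\ \ge\ \Bigl(2-\frac{7}{k+1}\Bigr)\cdot\OPT .$$
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ be the given norm and $|\cdot|$ the Euclidean norm. Choose $e_1$ with $\|e_1\|=1$ such that $|e_1|$
is maximum. Then $\|v\|\ge |v|/|e_1|$ for all $v$. Let $e_2$ be perpendicular to $e_1$ with $\|e_2\|=1$, and place the city $(x,y)$
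at $xe_1+ye_2$. We have
$$\|xe_1+ye_2\|>|x|\ \text{ for } y\ne0,\qquad\text{and}\qquad \|xe_1+ye_2\|\ge|y|-|x| .$$
By the first inequality, any two cities still have distance at least~1, with equality for the same pairs as before.
So Lemma~\ref{lem:mst} remains true. The curve in Lemma~\ref{lem:opt} moves only parallel to $e_1$ and $e_2$, and its
length does not change. Lemma~\ref{lem:vertical} does not involve the norm.

A double-tree tour satisfies $\sum_e\Delta_x(e)=2W$ by Lemma~\ref{lem:mst}. By the second inequality and
Lemma~\ref{lem:vertical}, its length is at least $(k-2)AW-2W$. As $A\ge4$, this is at least
$(2k-5)AW/2$. The bound now follows from Lemma~\ref{lem:opt}; for $k\le 2$ it is trivial.
\end{proof}

\section{The rate of convergence}\label{sec:upper}

The instances of Section~\ref{sec:lower} miss the ratio~2 by a term of order $1/\log n$. In this section we prove
that no instance in a fixed normed space of finite dimension does substantially better.

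We need only one geometric fact. Let $g\ge3$ be an integer and $0<\delta\le1$. We say that a normed space has
\emph{property} $P(g,\delta)$ if among any $g$ vectors $z_1,\ldots,z_g$ of norm at most~1 there are two, $z_i$ and $z_j$ with $i\ne j$,
such that $\|z_i-z_j\|\le2-\delta$.

\begin{lemma}\label{lem:property}
Every Euclidean space has property $P(3,2-\sqrt3)$. Every normed space of dimension $d$ has property $P(3^d+1,1)$.
\end{lemma}

\begin{proof}
In a Euclidean space, three vectors of norm at most~1 satisfy
$$\sum_{i<j}\|z_i-z_j\|^2=3\sum_i\|z_i\|^2-\Bigl\|\sum_i z_i\Bigr\|^2\le9 .$$
So one of the three distances is at most $\sqrt3$. For the second claim, suppose that all distances exceed~1.
Then the balls of radius $1/2$ around the vectors are disjoint and lie in a ball of radius $3/2$. By comparing volumes, there are at most $3^d$ of them.
\end{proof}

From now on we fix $n$ cities in a space with property $P(g,\delta)$, and a minimum spanning tree $T$.
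We write $w(S)$ for the length of a subtree $S$, and $d_T(a,b)$ for the length of the path from $a$ to $b$ in $T$.
The \emph{excess} of this path is $d_T(a,b)-\|a-b\|$. Our aim is a lower bound on the \emph{saving}
$$\sigma:=2w(T)-\DT(T).$$

\begin{lemma}\label{lem:paths}
The excesses of pairwise edge-disjoint paths in $T$ add up to at most $\sigma$.
\end{lemma}

\begin{proof}
Start with the doubled tree. For each of the paths, delete one copy of each of its edges and add a new edge that joins its two ends.
The resulting multigraph $G$ still contains $T$, and all its degrees are even. Its length is $2w(T)$ minus the sum of the excesses.

Take an Euler tour $Z$ of $G$. Replacing each new edge by its path turns $Z$ into an Euler tour of the doubled tree,
and the sequence of cities of $Z$ is a subsequence of this Euler tour. Keeping one occurrence of each city in $Z$ therefore
gives a double-tree tour of $T$. By the triangle inequality it is no longer than $G$.
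\end{proof}

A \emph{branch vertex} of a subtree $S$ is a vertex that has degree at least three in $S$. The following lemma finds many
disjoint paths of large excess in a subtree whose leaves are far from its branch vertices.

\begin{lemma}\label{lem:leaves}
Let $S$ be a subtree of $T$ with $i\ge g$ leaves, and let $\ell>0$. Suppose that $d_T(a,v)\ge\ell$ for every leaf $a$ and
every branch vertex $v$ of $S$. Then
$$\sigma\ \ge\ \frac{i-g+1}{2g-2}\cdot\delta\ell .$$
\end{lemma}

\begin{proof}
We first divide the leaves into groups. Root $S$ at a branch vertex and mark its $i$ leaves. As long as at least $g$ marked leaves remain, repeat the following step.
Choose a vertex $v$ of maximum depth that has at least $g$ marked descendants. The subtree of each child of $v$
contains at most $g-1$ marked leaves. Select children of $v$ one at a time until their subtrees together contain at least
$g$ marked leaves. These leaves form a group, and there are at most $2g-2$ of them. Remove the selected subtrees and the
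edges that join them to $v$.

At the end at most $g-1$ marked leaves remain, so we obtain at least $(i-g+1)/(2g-2)$ groups. A path between two leaves of one
group uses only edges that were removed in the step that formed this group. Hence paths from different groups are
edge-disjoint. By Lemma~\ref{lem:paths} it suffices to find a path of excess at least $\delta\ell$ in each group.

Draw the edges of $S$ as line segments. For a leaf $a$, let $a'$ be the point reached by walking a distance $\ell$ along $S$
from $a$ towards the nearest branch vertex. Then $\|a-a'\|\le\ell$. By property $P(g,\delta)$, each group contains two
leaves $a\ne b$ with
$$\|(a-a')-(b-b')\|\le(2-\delta)\ell .$$
The path from $a$ to $b$ contains a branch vertex. It thus reaches $a'$ after length $\ell$ and reaches $b'$ when length $\ell$
remains, and the part in between has length $d_T(a,b)-2\ell\ge0$. Therefore
$$\|a-b\|\ \le\ \|(a-a')-(b-b')\|+\|a'-b'\|\ \le\ d_T(a,b)-\delta\ell ,$$
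as required.
\end{proof}

Summing this bound over the number of leaves gives a harmonic sum, much as in the analysis of the nearest neighbor rule in~\cite{RSL}.

\begin{theorem}\label{thm:upper}
For $n$ cities in a normed space with property $P(g,\delta)$ and every minimum spanning tree $T$,
$$\DT(T)\le\Bigl(2-\frac1{2\Lambda}\Bigr)\cdot\OPT,\qquad\text{where}\quad
\Lambda:=(g-1)\Bigl(\frac12+\frac{2(1+\ln n)}{\delta}\Bigr).$$
\end{theorem}

\begin{proof}
For $i\ge2$ let $w_i$ be the maximum length of a subtree of $T$ with at most $i$ leaves. The sequence $w_i$ is nondecreasing,
and $w_i=w(T)$ for $i\ge n$.

We first bound $w_{g-1}$. Let $S$ be a subtree that attains this value. List the leaves of $S$ in the cyclic order in which an optimum tour
visits them. There are at most $g-1$ consecutive pairs, and their distances add up to at most $\OPT$.
The tree paths between these pairs together use every edge of $S$ at least twice, because deleting an edge of $S$ leaves
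a leaf of $S$ on each side. Each of the paths has excess at most $\sigma$ by Lemma~\ref{lem:paths}. Hence
\begin{equation}\label{eq:start}
2w_{g-1}\le\OPT+(g-1)\sigma .
\end{equation}

Now let $i\ge g$, and suppose that $\ell:=w_i-w_{i-1}>0$. A subtree $S$ that attains $w_i$ then has exactly $i\ge3$ leaves.
Deleting the edges between a leaf and its nearest branch vertex gives a subtree with $i-1$ leaves, whose length is at most $w_{i-1}$.
So the deleted path has length at least $\ell$, and Lemma~\ref{lem:leaves} applies to $S$. It gives
\begin{equation}\label{eq:step}
w_i-w_{i-1}\le\frac{2g-2}{\delta}\cdot\frac{\sigma}{i-g+1}.
\end{equation}
This also holds if $w_i=w_{i-1}$, since $\sigma\ge0$.

Adding half of~(\ref{eq:start}) to the inequalities~(\ref{eq:step}) for $g\le i\le n$ yields $w(T)\le\OPT/2+\Lambda\sigma$. Therefore
$$\DT(T)=2w(T)-\sigma\ \le\ \Bigl(2-\frac1\Lambda\Bigr)w(T)+\frac{\OPT}{2\Lambda}.$$
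As $\Lambda\ge1$ and $w(T)\le\OPT$, the theorem follows.
\end{proof}

Combining the two sections determines the approximation ratio up to a constant factor in the second term.

\begin{theorem}\label{thm:rate}
For every normed space $X$ of finite dimension at least two,
$$\rho_X(n)=2-\Theta(1/\log n).$$
If $X$ is Euclidean, then, with bounds that do not depend on the dimension,
$$2-\frac{6+o(1)}{\log n}\ \le\ \rho_X(n)\ \le\ 2-\frac{1}{32+30\ln n}.$$
\end{theorem}

\begin{proof}
Choose the largest $k$ for which $C(k)$ has at most $n$ cities. By~(\ref{eq:n}) we have $k+1=(1-o(1))\log n$.
The lower bounds follow by applying Theorems~\ref{thm:lower} and~\ref{thm:norms} in a two-dimensional subspace of $X$.
The upper bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:property}. In the Euclidean case
$\Lambda=1+4(2+\sqrt3)(1+\ln n)\le16+15\ln n$.
\end{proof}

We have not tried to optimize the two constants in Theorem~\ref{thm:rate}, and the exact coefficient of $1/\log n$ remains open.

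\end{document}
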